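\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M_k}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm dx}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quasiconvex regularity without doubling]{Partial regularity for higher-order quasiconvex integrands without doubling conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove partial $C^{k,\alpha}$ regularity for minimisers of strictly quasiconvex functionals of order $k$ in $n$ variables, with growth described by a Young function $\varphi$ that need satisfy neither $\Delta_2$ nor $\nabla_2$. It suffices that $\log\varphi(Lt)=O(\varphi(t)^\beta)$ for all $L$ and some $\beta<1/(n-1)$, which admits every doubling function and every iterated exponential. We also show that a theorem of Irving holds with no assumption on the Young function. The exponent $1/(n-1)$ cannot be increased: beyond it there are smooth, uniformly convex integrands with a minimiser that is singular on a set of positive measure.
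\end{abstract}

\maketitle

\section{Introduction}

This paper concerns minimisers $u\colon\Omega\to\R^N$ of
\begin{equation}\label{eq:F}
 \mathcal F(w)=\int_\Omega F(\nabla^kw)\dx ,
\end{equation}
where $\Omega\subset\R^n$ is a bounded domain, $n\ge2$ and $N,k\ge1$. The integrand will be strictly quasiconvex in the sense of \textsc{Morrey} \cite{Morrey} and \textsc{Meyers} \cite{Meyers}, with growth described by a Young function $\varphi$. We ask how much has to be assumed about $\varphi$.

Vectorial minimisers can have singularities even if $F$ is smooth and uniformly convex \cite{SY,MS}, so one looks for \emph{partial regularity}, that is, regularity on an open set of full measure. For power growth this is due to \textsc{Evans} \cite{Evans}. It was extended by \textsc{Acerbi \& Fusco} \cite{AF} to integrands with no bound on $F''$, by \textsc{Kronz} \cite{Kronz} to higher order, and by \textsc{Gmeineder \& Kristensen} \cite{GK19} to linear growth. Recently \textsc{De Filippis, Kristensen, Mingione, \& Strong} \cite{DKMS} estimated the dimension of the singular set under controlled $p$-growth, a question we do not address.

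Orlicz growth was treated by \textsc{Diening, Lengeler, Stroffolini, \& Verde} \cite{DLSV} for $k=1$ under bounds on $F''$, and by \textsc{Irving} \cite{Irving} for all $k$ without such bounds. Both papers require $\varphi\in\Delta_2\cap\nabla_2$, meaning that $\varphi$ and its conjugate are doubling, and \cite{Irving} asks whether $\nabla_2$ can be dropped. For $k=1$, the theory of \textsc{Gmeineder \& Kristensen} \cite{GK24} covers functions lying between $t^p$ and $t^q$ with $q<\min\{\frac{np}{n-1},p+1\}$, and \textsc{Stephan} \cite{Stephan} treats $t\log(1+t)$ for elliptic operators. These results leave out doubling functions that oscillate between nearly linear growth and a high power. They also leave out exponential growth, which \cite{Stephan} singles out as largely unexplored.

\subsection{Hypotheses and main results}

Without doubling, $\varphi(|z|)$ and $\varphi(|z_0+z|)$ need not be comparable. We therefore measure both growth and strict quasiconvexity against one convex reference integrand $E$. The notation is explained in Section \ref{sec:prelim}.

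\begin{hyp}\label{hyp}
Let $F,E\colon\M\to\R$ and $\beta>0$ satisfy the following.
\begin{enumerate}[label=(H\arabic*),start=0]
\item $F$ and $E$ are $C^2$, $E\ge1$, and $E''(z)$ is positive definite for every $z$.
\item $|F|\le KE$ for some $K>0$.
\item For every $M>0$ there is $\nu_M>0$ such that $F-\nu_ME$ is quasiconvex at each $z_0$ with $|z_0|\le M$.
\item There are a Young function $\varphi$ and $\Lambda\ge1$ such that
\begin{equation}\label{eq:orlicz}
 \varphi(|z|/\Lambda)\le E(z)\le\varphi(\Lambda|z|)\qquad\text{for }|z|\ge\Lambda,
\end{equation}
and for every $L\ge1$ there is $C_L$ such that
\begin{equation}\label{eq:weak}
 \sup_{|z|\le Lt}\frac{|E'(z)|}{E(z)}\le\exp\big(C_L\varphi(t)^\beta\big)\qquad\text{for }t\ge1.
\end{equation}
\end{enumerate}
\end{hyp}

Convexity gives $|E'(z)|\le\sup_{|y|\le1}E(z+y)$. Hence \eqref{eq:weak} follows from \eqref{eq:orlicz} whenever
\begin{equation}\label{eq:simple}
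 \log\varphi(Lt)=O(\varphi(t)^\beta)\quad\text{as }t\to\infty,\text{ for every }L\ge1 .
\end{equation}
This holds for all $\beta>0$ if $\varphi$ is doubling, or if it grows like $\exp(t^a)$ or a finite tower of exponentials. For instance $F(z)=e^{|z|^2}+c(\det z)^2$ with $c\ge0$ is admissible, with $E(z)=e^{|z|^2}$.

We call $u\in W^{k,1}(\Omega,\R^N)$ a \emph{minimiser} if $E(\nabla^ku)\in L^1(\Omega)$ and $\mathcal F(u)\le\mathcal F(v)$ for every $v$ in the same class such that $u-v$ has compact support. For doubling $\varphi$ this includes the minimisers considered in \cite{Irving}. Our \emph{excess} is
\[
 \Phi(x,r)=\fint_{B_r(x)}E(\nabla^ku)\,\mathrm dy-E\big((\nabla^ku)_{B_r(x)}\big).
\]

\begin{thm}[$\eps$-regularity]\label{thm:eps}
Assume Hypotheses \ref{hyp} with $\beta<\frac1{n-1}$. For every $M>0$ and $\alpha\in(0,1)$ there is $\eps>0$ with the following property. If $u$ is a minimiser of \eqref{eq:F} and $B_R(x_0)\subset\Omega$ satisfies
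\[
 |(\nabla^ku)_{B_R(x_0)}|\le M,\qquad \Phi(x_0,R)\le\eps,
\]
then $u\in C^{k,\alpha}(B_{R/2}(x_0),\R^N)$.
\end{thm}

\begin{thm}[Partial regularity]\label{thm:partial}
Under the same hypotheses, for every minimiser $u$ the set
\[
 \Sigma=\Big\{x\in\Omega:\ \limsup_{r\to0}|(\nabla^ku)_{B_r(x)}|=\infty\ \text{ or }\ \liminf_{r\to0}\Phi(x,r)>0\Big\}
\]
is relatively closed and Lebesgue null, and $u\in C^{k,\alpha}_{\rm loc}(\Omega\setminus\Sigma,\R^N)$ for all $\alpha\in(0,1)$.
\end{thm}

If strict quasiconvexity is formulated as in \cite{Irving}, with the shifted functions $\varphi_a$ of \eqref{eq:shift}, then nothing has to be assumed about $\varphi$.

\begin{thm}[Arbitrary Young functions]\label{thm:any}
Let $\varphi$ be any Young function, and let $F\in C^2(\M)$ satisfy $|F(z)|\le K(1+\varphi(|z|))$. Suppose that for every $M>0$ there is $\nu_M>0$ such that
\begin{equation}\label{eq:shiftqc}
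 \int_{\R^n}F(z_0+\nabla^k\xi)-F(z_0)\dx\ge\nu_M\int_{\R^n}\varphi_{1+|z_0|}(|\nabla^k\xi|)\dx
\end{equation}
for $|z_0|\le M$ and $\xi\in C_c^\infty(\R^n,\R^N)$. Then Hypotheses \ref{hyp} hold for all $\beta>0$, with some $E\sim1+\varphi(|\cdot|)$. Consequently minimisers are partially regular, and in Theorem \ref{thm:eps} one may replace $\Phi(x_0,R)$ by
\[
 \fint_{B_R(x_0)}\varphi_{1+M}\big(|\nabla^ku-(\nabla^ku)_{B_R(x_0)}|\big)\dx .
\]
\end{thm}

This answers the question in \cite{Irving}. It is natural to hope that \eqref{eq:weak} can be dropped from Theorem \ref{thm:partial} too. That is false, even for convex integrands, and the exponent $\frac1{n-1}$ cannot be raised.

\begin{thm}[Failure of partial regularity]\label{thm:counter}
Let $k=1$, $p>1$ and $\eta\in(0,1)$, and suppose that either
\[
 \text{(i)}\ \ n\ge2,\ N=4,\ \gamma>\frac p{n-1},\qquad\text{or}\qquad
 \text{(ii)}\ \ n\ge3,\ N=2,\ \gamma>\frac{2p}{n-2}.
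\]
There is a smooth convex integrand with $|z|^p\le F(z)\le C\exp(|z|^\gamma)$ such that Hypotheses \ref{hyp} and \eqref{eq:simple} hold with $E=F$ and $\beta=\gamma/p$, and which has the following property. On a box $\Omega$ there is a minimiser $u$ for which the points having no neighbourhood where $u$ is Lipschitz form a set of measure at least $(1-\eta)|\Omega|$.

For $p=2$ we have $F''\ge2\,\mathrm{Id}$. In case (ii), $F$ is a function of $|z|$ alone.
\end{thm}

Case (ii) contrasts with the everywhere regularity of \textsc{Marcellini \& Papi} \cite{MP} for radial integrands of fast growth, which assumes conditions on the second derivative. In Section \ref{sec:aniso} we extend Theorems \ref{thm:eps} and \ref{thm:partial} to reference integrands with no radial structure. For $k=1$ and $p>n-1$ this gives partial regularity for all $C^2$ integrands with $F''>0$ lying between $|z|^p$ and $\exp(|z|^\gamma)$, provided $\gamma<\frac p{n-1}$. By (i) this bound is sharp too.

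We do not decide the endpoint $\beta=\frac1{n-1}$. Nor do we determine the optimal exponent for $k\ge2$, or within the smaller class of integrands depending only on $|z|$. For linear growth our results concern Sobolev minimisers only.

In our generality a smooth variation of $u$ may have infinite energy, so we use neither the Euler--Lagrange system nor the usual cut-off. The main new tool is a gluing result, Proposition \ref{prop:glue}. It builds on two known ideas. One is to smooth on shrinking layers near spheres chosen by a maximal function. This is due to \textsc{Fonseca \& Mal\'y} \cite{FM}, and was used for partial regularity by \textsc{Schmidt} \cite{Schmidt} and in \cite{GK24}. The other is to absorb cut-off errors in a convex combination, as in the work of \textsc{Koch, Ruf, \& Sch\"affner} \cite{KRS} on the Lavrentiev gap. Here the weight in that combination halves from each layer to the next, which lets us keep the boundary values exactly. We then conclude by a blow-up argument with limit measures, in the manner of \textsc{Evans \& Gariepy} \cite{EG}.

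\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $\M$ be the space of symmetric $k$-linear maps $(\R^n)^k\to\R^N$, with its Euclidean norm, and put $\langle z\rangle=(1+|z|^2)^{1/2}$. We write $(f)_B$ for the mean of $f$ over $B$, and $A\sim B$ if $A/B$ is bounded above and below by positive constants. Unless stated otherwise, constants may depend on $n,N,k,F,E,\varphi,\beta$ and $M$.

A continuous function $J\colon\M\to\R$ is \emph{quasiconvex at $z_0$} if $\int J(z_0+\nabla^k\xi)-J(z_0)\dx\ge0$ for all $\xi\in C_c^\infty(\R^n,\R^N)$. For differentiable $J$ we set
\[
 J_{z_0}(z)=J(z_0+z)-J(z_0)-J'(z_0)z .
\]
With this notation,
\begin{equation}\label{eq:min}
 \Phi(x,r)=\min_{z_0\in\M}\fint_{B_r(x)}E_{z_0}(\nabla^ku-z_0)\,\mathrm dy,
\end{equation}
and the minimum is attained at $z_0=(\nabla^ku)_{B_r(x)}$.

\subsection{Young functions and shifted integrands}

A \emph{Young function} is a convex function $\varphi\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. With $\varphi'$ the right derivative and $a\ge1$, define as in \cite{Irving}
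\begin{equation}\label{eq:shift}
 \varphi_a(t)=\int_0^t\frac{s\,\varphi'(\max\{a,s\})}{\max\{a,s\}}\,\mathrm ds,\qquad \phi=\varphi_1 .
\end{equation}
These are Young functions. Uniformly in $a\in[1,1+M]$, we have $\varphi_a(t)\sim t^2$ on bounded intervals and $\varphi_a(t)\sim\varphi(t)$ for $t\ge1$.

In the next three lemmas we assume Hypotheses \ref{hyp}, and write $H=E_{z_0}$ with $|z_0|\le M$.

\begin{lem}\label{lem:H}
We have
\begin{equation}\label{eq:H}
 H(z)\sim|z|^2\text{ on bounded sets},\qquad H(z)\sim E(z_0+z)\ge c|z|\text{ for }|z|\ge1,\qquad |F_{z_0}|\le CH .
\end{equation}
Moreover there is $C_1\ge1$ such that
\begin{equation}\label{eq:Hphi}
 \phi(|z|/C_1)\le H(z)\le\phi(C_1|z|)\qquad\text{for all }z .
\end{equation}
\end{lem}

\begin{proof}
The first assertion follows from (H0), and by convexity it gives $H(z)\ge c|z|$ for $|z|\ge1$. By \eqref{eq:orlicz} we have $E(z)\ge c(1+|z|)$, so also $E(z_0+z)\ge c|z|$. Since $|H(z)-E(z_0+z)|\le C|z|$ for $|z|\ge1$, the second assertion follows. The bound on $F_{z_0}$ comes from Taylor's formula if $|z|\le1$, and from (H1) if $|z|\ge1$.

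Combining \eqref{eq:H} with \eqref{eq:orlicz} gives $c\,\phi(|z|/2\Lambda)\le H(z)\le C\phi(2\Lambda|z|)$. Convexity of $\phi$ lets us move $c$ and $C$ inside.
\end{proof}

The next lemma is the only place where \eqref{eq:weak} is used.

\begin{lem}\label{lem:absorb}
Let $A\ge1$ and $0<\tau<1/\beta$. There is $C$, depending also on $A$ and $\tau$, such that
\[
 H\big((1-\theta)z+\theta y\big)\le C\big(H(z)+2^{-j}\phi(t)\big)
\]
for all $z\in\M$ and integers $j\ge0$, whenever $0\le\theta\le2^{-j}$, $|y|\le At$ and $\phi(t)\le(j+1)^\tau$.
\end{lem}

\begin{proof}
Put $z_\theta=(1-\theta)z+\theta y$ and $T=\max\{1,t\}$. Then $T+\varphi(T)\le C(j+1)^\tau$, and in particular $2^{-j}T\le C$.

If $|z|\le1$, then $|z_\theta|\le C$, so $H(z_\theta)\le C(|z|^2+4^{-j}t^2)$. The claim follows because $t^2\le CT\phi(t)$.

If $|z|\ge C_1^2AT$, then $H(y)\le H(z)$ by \eqref{eq:Hphi}, and so $H(z_\theta)\le H(z)$.

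In the remaining case put $L=M+C_1^2A$. The segment from $z_0+z$ to $z_0+z_\theta$ lies in the closed ball of radius $LT$ and has length at most $2^{1-j}LT$. By \eqref{eq:weak},
\[
 \log\frac{E(z_0+z_\theta)}{E(z_0+z)}\le C2^{-j}(j+1)^\tau\exp\big(C(j+1)^{\tau\beta}\big)\le C,
\]
since $\tau\beta<1$. Hence $H(z_\theta)\le CE(z_0+z_\theta)\le CE(z_0+z)\le CH(z)$.
\end{proof}

\begin{lem}\label{lem:test}
Let $J$ be continuous and quasiconvex at $z$, with $|J|\le CE$. If $\xi\in W^{k,1}(B,\R^N)$ has compact support in a ball $B$ and $E(z+\nabla^k\xi)\in L^1(B)$, then $\int_BJ(z+\nabla^k\xi)\dx\ge|B|J(z)$.
\end{lem}

\begin{proof}
Let $\xi_\eps=\xi*\varrho_\eps$, where $\varrho$ is a non-negative mollifier. By Jensen's inequality $|J(z+\nabla^k\xi_\eps)|\le C\,E(z+\nabla^k\xi)*\varrho_\eps$, and the right side converges in $L^1(B)$. We may therefore pass to the limit in the inequality for $\xi_\eps$ by generalised dominated convergence.
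\end{proof}

\subsection{Linear estimates and mollification}

Let $Q$ be a quadratic form on $\M$ with $|Q(z)|\le\lambda^{-1}|z|^2$ and $\int Q(\nabla^k\xi)\ge\lambda\int|\nabla^k\xi|^2$ for all test functions $\xi$. If $v\in W^{k,2}(B_{3/4},\R^N)$ minimises $\int Q(\nabla^kv)$ under compactly supported variations, then it solves a strongly elliptic system with constant coefficients, and
\begin{equation}\label{eq:linear}
 \sup_{B_{1/2}}|\nabla^{k+1}v|\le C(n,N,k,\lambda)\,\|\nabla^kv\|_{L^2(B_{3/4})};
\end{equation}
see \cite[Section 5.11]{Taylor}.

Fix $\rho\in C_c^\infty(B_1)$ with $\int\rho=1$ and vanishing moments of orders $1,\dots,k$, and let $\rho_\delta=\delta^{-n}\rho(\cdot/\delta)$. This kernel may change sign. Define
\[
 \mathcal A_\delta f(x)=\int_0^1\fint_{B_{s\delta}(x)}f\,\mathrm dy\,\mathrm ds,
\]
which is convolution with a probability density supported in $\overline B_\delta$. For $1\le l\le k$ and $g\in W^{l,1}_{\rm loc}$,
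\begin{equation}\label{eq:moll}
 |g*\rho_\delta-g|\le C\delta^l\mathcal A_\delta|\nabla^lg|\qquad\text{a.e.}
\end{equation}
For smooth $g$ this is Taylor's formula at $x$ with integral remainder, and the general case follows by approximation.

\section{Proof of the regularity theorem}

Until Section \ref{sec:any} we assume Hypotheses \ref{hyp} with $\beta<\frac1{n-1}$.

\subsection{Gluing a map to its mollification}

\begin{prop}\label{prop:glue}
For each $M>0$ there are $C,\eps_0>0$ and $c_*\in(0,1)$ such that the following holds. Let $H=E_{z_0}$ with $|z_0|\le M$, let $0<4\ell\le r$, and let $d(x)$ be either $|x-x_0|-r$ or $r-|x-x_0|$. Suppose that $w\in W^{k,1}_{\rm loc}(\R^n,\R^N)$ satisfies
\[
 \mathfrak m:=\int_{\{|d|<2\ell\}}H(\nabla^kw)\dx\le\eps_0\ell^n .
\]
Then there is $W\in W^{k,1}_{\rm loc}(\R^n,\R^N)$ with
\[
 W=w*\rho_{c_*\ell}\ \text{ on }\{d\le-\ell\},\qquad W=w\ \text{ on }\{d\ge\ell\},\qquad
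 \int_{\{|d|<\ell\}}H(\nabla^kW)\dx\le C\mathfrak m .
\]
\end{prop}

\begin{proof}
Write $f=|\nabla^kw|$ and $e=H(\nabla^kw)$. Fix $a\in(1,2]$ such that $\tau:=a(n-1)<1/\beta$.

\emph{Step 1: the layers.} Let $m$ be the image under $d$ of the measure $e\,1_{\{|d|<2\ell\}}\dx$, and put
\[
 \Gamma=\{s\in[-\ell,\ell]:\ m((s-t,s+t))\le6t\,\mathfrak m/\ell\ \text{ for all }t>0\}.
\]
This set is compact, and $|\Gamma|\ge\ell$ by the weak type estimate for the maximal function. Let $b_j=c_0\ell(j+1)^{-a}$ for $j\ge0$, with $c_0$ chosen so that $\sum b_j=\ell/2$. Define
\[
 s_0=\min\Gamma,\qquad \ell_j=\max\{\tfrac12\dist(s_j,\Gamma),b_j\},\qquad s_{j+1}=s_j+\ell_j .
\]
If $\ell_i>b_i$, then $[s_i,s_{i+1}]$ does not meet $\Gamma$. Hence $|\Gamma\cap[s_0,s_j]|\le\ell/2<|\Gamma|$ for every $j$, so $s_j$ increases to a limit $s_\infty\le\ell$. Also $\ell_0=c_0\ell$ and $\ell_j\le\ell$. Since the distance function is $1$-Lipschitz and $b_{j+1}\ge b_j/4$, we have
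\[
 \ell_j/4\le\ell_{j+1}\le2\ell_j .
\]

Let $S_j=\{s_j\le d<s_{j+1}\}$ and $I_j=(s_j-2\ell_j,s_j+2\ell_j)$. Some point of $\Gamma$ lies within $2\ell_j$ of $s_j$, so
\begin{equation}\label{eq:Ij}
 m(I_j)\le24\,\ell_j\mathfrak m/\ell .
\end{equation}
For $x\in S_j$, the ball $B_{\ell_j}(x)$ lies in $\{|d|<2\ell\}\cap\{d\in I_j\}$. As $\ell_j\ge b_j$, for small $\eps_0$ we obtain
\begin{equation}\label{eq:avg}
 \fint_{B_{\ell_j}(x)}e\le C\ell_j^{1-n}\frac{\mathfrak m}\ell\le C\eps_0(j+1)^\tau\le(j+1)^\tau\qquad\text{for }x\in S_j .
\end{equation}

\emph{Step 2: the map $W$.} Let $\kappa\in(0,\frac12]$ be a constant to be chosen, and put $\delta_j=\kappa\ell_j$ and $w_j=w*\rho_{\delta_j}$. Thus $c_*=\kappa c_0$. Fix a smooth function $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Set $\chi_j=\chi((d-s_j)/\ell_j)$ for $j\ge0$, $\chi_{-1}=0$, and $\zeta_j=\chi_j-\chi_{j-1}$. Define
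\[
 W=w+\sum_{j\ge0}2^{-j}\zeta_j\,(w_j-w).
\]
On $S_j$ only $\zeta_j=\chi_j$ and $\zeta_{j+1}=1-\chi_j$ can be non-zero, and $|\nabla^l\chi_j|\le C\ell_j^{-l}$. The Leibniz rule and \eqref{eq:moll} show that the maps $\zeta_j(w_j-w)$, $j\ge1$, are bounded in $W^{k,1}(\R^n)$. So the series converges in $W^{k,1}_{\rm loc}$. We have $W=w_0$ on $\{d\le s_0\}$, while $W=w$ and $\nabla^kW=\nabla^kw$ a.e.\ on $\{d\ge s_\infty\}$.

On $S_j$ put $\theta=2^{-j}\zeta_j+2^{-j-1}\zeta_{j+1}\in[2^{-j-1},2^{-j}]$. Then
\begin{equation}\label{eq:split}
 \nabla^kW=(1-\theta)\nabla^kw+\theta y+\theta Y,
\end{equation}
where $y$ is a convex combination of $\nabla^kw_j$ and $\nabla^kw_{j+1}$, and $\theta Y$ collects the terms in which $\chi_j$ is differentiated. Since $\kappa\ell_j/4\le\delta_i\le2\kappa\ell_j\le\ell_j$ for $i=j,j+1$, estimate \eqref{eq:moll} yields
\begin{equation}\label{eq:yY}
 |y(x)|\le C\kappa^{-n}\fint_{B_{\ell_j}(x)}f,\qquad
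 |Y|\le C_2\kappa\,\frac{\mathcal A_{\delta_j}f+\mathcal A_{\delta_{j+1}}f}2,
\end{equation}
with $C_2$ independent of $\kappa$.

\emph{Step 3: the energy.} Choose $\kappa$ so that $2C_2\kappa\le C_1^{-2}$. By \eqref{eq:Hphi} and Jensen's inequality,
\[
 H(2Y)\le\mathcal A_{\delta_j}e+\mathcal A_{\delta_{j+1}}e .
\]
With $\theta'=\theta/(2-\theta)\le2^{-j}$, we can rewrite \eqref{eq:split} as
\[
 \nabla^kW=\Big(1-\frac\theta2\Big)\big[(1-\theta')\nabla^kw+\theta'\,2y\big]+\frac\theta2\,2Y .
\]
For $x\in S_j$ let $t=C_1^{-1}\fint_{B_{\ell_j}(x)}f$. Then $|2y|\le At$ for a fixed constant $A$, and $\phi(t)\le\fint_{B_{\ell_j}(x)}e\le(j+1)^\tau$ by \eqref{eq:avg}. Convexity and Lemma \ref{lem:absorb} now give
\[
 H(\nabla^kW(x))\le Ce(x)+C2^{-j}\Big(\fint_{B_{\ell_j}(x)}e+\mathcal A_{\delta_j}e(x)+\mathcal A_{\delta_{j+1}}e(x)\Big).
\]
Each of the three averages has integral at most $\mathfrak m$ over $S_j$. Summing over $j$ bounds the energy in $\{s_0\le d<s_\infty\}$ by $C\mathfrak m$.

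Finally, on $\{-\ell<d<s_0\}$ we have $|\nabla^kW(x)|\le C\fint_{B_{\ell_0}(x)}f$ and $\fint_{B_{\ell_0}(x)}e\le C\eps_0\le1$. Lemma \ref{lem:absorb} with $j=0$, $\theta=1$ and $z=0$ gives $H(\nabla^kW(x))\le C\fint_{B_{\ell_0}(x)}e$ there. Integrating completes the proof.
\end{proof}

\subsection{Excess decay estimate}

\begin{lem}\label{lem:decay}
For each $M>0$ there is $C_0$ such that for every $\sigma\in(0,\frac12)$ there is $\eps>0$ with the following property. If $u$ is a minimiser, $B_R(x_0)\subset\Omega$, $|(\nabla^ku)_{B_R(x_0)}|\le M$ and $\Phi(x_0,R)\le\eps$, then
\[
 \Phi(x_0,\sigma R)\le C_0\sigma^2\Phi(x_0,R).
\]
\end{lem}

\begin{proof}
The constant $C_0$ will be fixed at the end. Suppose that the claim fails for some $\sigma$. After rescaling and passing to a subsequence, there are minimisers $u_h$ on $B_1$, with excesses $\Phi_h$, such that
\[
 z_h:=(\nabla^ku_h)_{B_1}\to z_\infty,\quad |z_h|\le M,\quad \lambda_h^2:=\Phi_h(0,1)\to0,\quad \Phi_h(0,\sigma)>C_0\sigma^2\lambda_h^2 .
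\]
Here $\lambda_h>0$ by \eqref{eq:min}. Let $a_h$ be the polynomial of degree at most $k$ for which $w_h=u_h-a_h$ has derivatives of orders $0,\dots,k$ with mean zero on $B_1$. Put $v_h=w_h/\lambda_h$.

\emph{Step 1: compactness.} We have $\fint_{B_1}E_{z_h}(\nabla^kw_h)=\lambda_h^2$. By \eqref{eq:H}, the part of $\nabla^kv_h$ on $\{|\nabla^kw_h|\le1\}$ is bounded in $L^2$, and the remaining part is $O(\lambda_h)$ in $L^1$. So along a subsequence $v_h\rightharpoonup v$ in $W^{k,1}(B_1)$, where $v\in W^{k,2}(B_1)$ and $\|\nabla^kv\|_{L^2}\le C$. For fixed $\delta$ it follows that $v_h*\rho_\delta\to v*\rho_\delta$ in $C^k_{\rm loc}(B_{1-\delta})$.

Let $\nu=\nu_{M+1}$ and $G=F-\nu E$. For $J\in\{E,F,G\}$ put $Q_J(z)=\frac12J''(z_\infty)[z,z]$. Then
\begin{equation}\label{eq:taylor}
 \lambda_h^{-2}J_{z_h}(\lambda_hz)\to Q_J(z)\qquad\text{locally uniformly in }z .
\end{equation}
By \eqref{eq:H} we may also assume that $\lambda_h^{-2}J_{z_h}(\nabla^kw_h)\dx$ converges weakly$^*$ in $B_1$ to a measure $\mu_J$. These satisfy $|\mu_J|\le C\mu_E$ and $\mu_F=\mu_G+\nu\mu_E$.

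Call a ball $B=B_r(x)\Subset B_1$ \emph{admissible} if $\mu_E(\partial B)=0$. For such a ball,
\[
 \lambda_h^{-2}\int_BJ_{z_h}(\nabla^kw_h)\dx\to\mu_J(B).
\]
Extend $w_h$ to $\R^n$; only its values in $B_1$ will matter. For small $\ell$ and then large $h$, Proposition \ref{prop:glue} applies to $w_h$ along $\partial B$, with either sign of $d$. It gives maps $W_h$, and we write $\delta=c_*\ell$. Since $\mu_E(\{|d|\le2\ell\})\to0$ as $\ell\to0$,
\begin{equation}\label{eq:layer}
 \lim_{\ell\to0}\limsup_{h\to\infty}\lambda_h^{-2}\int_{\{|d|<\ell\}}|J_{z_h}(\nabla^kW_h)|+|J_{z_h}(\nabla^kw_h)|\dx=0 .
\end{equation}

\emph{Step 2: lower bound.} We claim that
\begin{equation}\label{eq:lower}
 \mu_J\ge Q_J(\nabla^kv)\dx\qquad\text{for }J\in\{E,G\}.
\end{equation}
Let $B_r=B_r(x)$ be admissible with $B_{3r}\subset B_1$, all balls in this step being centred at $x$. Choose $W_h$ equal to $w_h$ in $B_{r-\ell}$ and to $w_h*\rho_\delta$ outside $B_{r+\ell}$. Let $\pi$ be the polynomial of degree at most $k$ such that the derivatives of $v-\pi$ up to order $k$ have mean zero on $B_{2r}$, and put $P=\nabla^k\pi$. Take $\psi\in C_c^\infty(B_{2r})$ with $\psi=1$ on $B_{3r/2}$ and $|\nabla^l\psi|\le Cr^{-l}$.

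For large $h$, $J$ is quasiconvex at $z_h+\lambda_hP$. Applying Lemma \ref{lem:test} to $\xi_h=\psi(W_h-\lambda_h\pi)$ gives
\[
 \int_{B_{2r}}J_{z_h}(\lambda_hP+\nabla^k\xi_h)\ge|B_{2r}|\,J_{z_h}(\lambda_hP).
\]
The argument on the left is $\nabla^kW_h$ in $B_{3r/2}$, and is $\lambda_h\nabla^k(\pi+\psi(v_h*\rho_\delta-\pi))$ outside $B_{r+\ell}$. Divide by $\lambda_h^2$, and let $h\to\infty$ and then $\ell\to0$. With $Z=\nabla^k(\psi(v-\pi))$, \eqref{eq:taylor} and \eqref{eq:layer} yield
\[
 \mu_J(B_r)+\int_{B_{2r}\setminus B_r}Q_J(P+Z)\ge|B_{2r}|\,Q_J(P).
\]
Now $\int_{B_{2r}}Z=0$, and $P+Z=\nabla^kv$ on $B_r$. Expanding the square and using Poincar\'e's inequality,
\[
 \mu_J(B_r)-\int_{B_r}Q_J(\nabla^kv)\ge-\int_{B_{2r}}Q_J(Z)\ge-C\int_{B_{2r}}|\nabla^kv-(\nabla^kv)_{B_{2r}}|^2 .
\]
For fixed $r$, Fubini's theorem shows that $B_r(x)$ is admissible for a.e.\ $x$. Divide by $|B_r|$ and regard both sides as functions of $x$. As $r\to0$, the left side tends to $\mu_J-Q_J(\nabla^kv)\dx$ in distributions, and the right side tends to $0$ in $L^1_{\rm loc}$. This proves \eqref{eq:lower}.

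\emph{Step 3: upper bound.} Fix an admissible ball $B_r=B_r(0)$ with $\frac34<r<1$, and let $\xi\in C_c^\infty(B_r,\R^N)$. This time choose $W_h$ equal to $w_h*\rho_\delta$ in $B_{r-\ell}$ and to $w_h$ outside $B_{r+\ell}$, with $\ell$ so small that $\xi$ is supported in $B_{r-\ell}$. The map $a_h+W_h+\lambda_h\xi$ has finite energy and agrees with $u_h$ near $\partial B_1$. By minimality,
\[
 \int_{B_{r+\ell}}F_{z_h}(\nabla^kw_h)\le\int_{B_{r+\ell}}F_{z_h}\big(\nabla^k(W_h+\lambda_h\xi)\big).
\]
Taking the same limits as before, we find
\begin{equation}\label{eq:upper}
 \mu_F(B_r)\le\int_{B_r}Q_F(\nabla^k(v+\xi)).
\end{equation}

\emph{Step 4: conclusion.} Since $\mu_F=\mu_G+\nu\mu_E$, inequality \eqref{eq:upper} with $\xi=0$ forces equality in \eqref{eq:lower} on $B_r$ for both $E$ and $G$. Then \eqref{eq:upper} says that $v$ minimises $\int_{B_r}Q_F(\nabla^kv)$.

Testing the quasiconvexity of $G$ at $z_\infty$ with small multiples of a test function $\xi$ gives $\int Q_G(\nabla^k\xi)\ge0$. Hence $\int Q_F(\nabla^k\xi)\ge c\int|\nabla^k\xi|^2$, and \eqref{eq:linear} gives $|\nabla^{k+1}v|\le C$ on $B_{1/2}$. As $\mu_E=Q_E(\nabla^kv)\dx$ on $B_r$, we conclude that
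\begin{align*}
 \frac{\Phi_h(0,\sigma)}{\lambda_h^2}
 &=\lambda_h^{-2}\Big(\fint_{B_\sigma}E_{z_h}(\nabla^kw_h)-E_{z_h}\big((\nabla^kw_h)_{B_\sigma}\big)\Big)\\
 &\to\fint_{B_\sigma}Q_E\big(\nabla^kv-(\nabla^kv)_{B_\sigma}\big)\le C_3\sigma^2 .
\end{align*}
The constant $C_3$ depends neither on $\sigma$ nor on the sequence. Taking $C_0=2C_3$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eps}]
If $|(\nabla^ku)_{B_r(x)}|\le M+1$ and $\Phi(x,r)\le1$, then \eqref{eq:H} implies
\begin{equation}\label{eq:L1}
 \fint_{B_r(x)}|\nabla^ku-(\nabla^ku)_{B_r(x)}|\le C\,\Phi(x,r)^{1/2}.
\end{equation}
Take $C_0$ from Lemma \ref{lem:decay} for the bound $M+1$, and fix $\sigma\in(0,\frac12)$ with $C_0\sigma^2\le\sigma^{2\alpha}$. Let $x\in B_{R/2}(x_0)$, $r_j=\sigma^jR/2$ and $P_j=(\nabla^ku)_{B_{r_j}(x)}$. By \eqref{eq:min} and \eqref{eq:L1}, we have $\Phi(x,r_0)\le2^n\eps$ and $|P_0|\le M+C\sqrt\eps$.

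Suppose that $\eps$ is small and that $|P_0|,\dots,|P_j|\le M+1$. Then Lemma \ref{lem:decay} and \eqref{eq:L1} give
\[
 \Phi(x,r_j)\le2^n\sigma^{2\alpha j}\eps,\qquad |P_{j+1}-P_j|\le C\sigma^{-n}\sigma^{\alpha j}\sqrt\eps .
\]
Summing the second bound shows that $|P_{j+1}|\le M+1$, provided $\eps$ is below a threshold independent of $j$. Thus these estimates hold for all $j$, and the left side of \eqref{eq:L1} is at most $C(r/R)^\alpha$ for all $r\le R/2$. Campanato's criterion \cite[Theorem 2.9]{Giusti} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partial}]
A common Lebesgue point of $\nabla^ku$ and $E(\nabla^ku)$ does not belong to $\Sigma$, so $\Sigma$ is null. If $x\notin\Sigma$, then for each $\alpha$ Theorem \ref{thm:eps} applies on some ball centred at $x$. Near $x$ the map $\nabla^ku$ is then continuous, so a neighbourhood of $x$ avoids $\Sigma$.
\end{proof}

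\subsection{Arbitrary Young functions}\label{sec:any}

\begin{proof}[Proof of Theorem \ref{thm:any}]
We first show that the assumptions force
\begin{equation}\label{eq:unit}
 \varphi(t+1)\le C\varphi(t)\qquad\text{for }t\ge1 .
\end{equation}
Let $b\in\R^N$ be a unit vector, and let $\mathbf e=\nabla^k(x_1^kb/k!)$, so that $|\mathbf e|=1$. The function $J(z)=F(z-\mathbf e)-\nu_1\varphi_2(|z|)$ is quasiconvex and differentiable at $0$. Test with $m^{-k}\psi(x)h(mx_1)b$, where $h$ is smooth and $1$-periodic and $\psi$ is a cut-off. Letting $m\to\infty$, and then letting $\psi$ tend to the indicator of a ball, we get $J(0)\le\int_0^1J(h^{(k)}(s)\mathbf e)\,\mathrm ds$. Approximating step functions of mean zero by $h^{(k)}$ gives
\[
 J(0)\le\theta J(t\mathbf e)+(1-\theta)J\Big(-\frac{\theta t}{1-\theta}\mathbf e\Big)\qquad\text{for }0<\theta<1 .
\]
As $\theta\to0$ this yields $J(t\mathbf e)\ge J(0)+tJ'(0)\mathbf e$. For $t\ge2$ it follows that
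\[
 \nu_1\varphi_2(t)\le F((t-1)\mathbf e)+C(1+t)\le C\varphi(t-1),
\]
which proves \eqref{eq:unit}.

Now put $E=\langle\cdot\rangle+\varphi(|\cdot|)*\varrho$, where $\varrho$ is an even non-negative mollifier supported in the unit ball of $\M$. By Jensen's inequality and \eqref{eq:unit}, $E\sim1+\varphi(|\cdot|)$ and
\[
 |E'(z)|\le\sup_{|y|\le1}E(z+y)\le CE(z).
\]
So (H0), (H1) and (H3) hold for all $\beta>0$. For $|z_0|\le M$, Taylor's formula and \eqref{eq:unit} give $E_{z_0}(z)\le C\phi(|z|)$, and we know that $\phi\sim\varphi_{1+|z_0|}\sim\varphi_{1+M}$. Thus \eqref{eq:shiftqc} implies (H2), with a smaller constant. The same bound shows that $\Phi(x_0,R)$ is at most a constant multiple of the stated excess.
\end{proof}

\begin{rem}
In \cite{Irving} the constant $\nu_M$ is independent of $M$, and then doubling at infinity is automatic. Indeed, $s\mapsto F(s\mathbf e)$ is convex, so its slope at $-a$ is at most $C\varphi(2a)/a$ in modulus for $a\ge1$. The above argument at $z_0=-a\mathbf e$ with $t=3a$ then gives $\varphi(3a)\le C\varphi(2a)$. Allowing $\nu_M$ to depend on $M$ admits non-doubling examples such as $F(z)=e^{\langle z\rangle}$.
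\end{rem}

\section{Counterexamples}

We now prove Theorem \ref{thm:counter}, so $k=1$. As in \cite{SY,MS}, the integrand is designed to fit a given map. That map will be supported in thin sets, on each of which a divergence-free field forces every competitor of finite energy to have a large gradient.

\subsection{Calibrated tubes and sheets}

In case (i) put $q=n-1$, $\omega=1$ and $D=(0,1)$. In case (ii) put $q=n-2$, $\omega=2$ and $D=(\frac14,\frac12)^2$. We write $x=(x',x'')\in\R^q\times D$.

\begin{lem}\label{lem:tube}
There are a norm $\|\cdot\|$ on $\R^{N\times n}$, Euclidean in case (ii), and a constant $C_4$ with the following property. For each $\delta=1/m$, $m\in\mathbb N$, there are a Lipschitz map $g_\delta\colon\R^q\times D\to\R^N$ and a bounded divergence-free field $\sigma_\delta\colon\R^q\times D\to\R^{N\times n}$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\|\nabla g_\delta\|\le1$ a.e., and $g_\delta=0$ for $x'\notin[-5\delta,5\delta]^q$;
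\item $\sigma_\delta=0$ outside $T_\delta=(-\delta,\delta)^q\times D$;
\item on $T_\delta$, the function $\mu_\delta=\sigma_\delta:\nabla g_\delta$ satisfies $1\le\mu_\delta\le\exp(C_4\delta^{-\omega})$, and $\sigma_\delta:z\le\mu_\delta\|z\|$ for all $z$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Case (ii).} Identify $\R^2$ with $\mathbb C$ and write $x''=re^{i\vartheta}$, so that $\frac14<r<1$. Put
\[
 \chi(x')=\cos\min\Big\{m\dist(x',[-\delta,\delta]^q),\frac\pi2\Big\},\qquad
 g_\delta=\frac{\chi(x')\,re^{im\vartheta}}{\sqrt{1+m^2}},
\]
and let $\sigma_\delta=1_{T_\delta}(4r)^{m^2-1}\nabla g_\delta$. Then $|\nabla g_\delta|^2\le\chi^2+m^{-2}|\nabla\chi|^2\le1$, with $|\nabla g_\delta|=1$ on $T_\delta$. The $x'$-columns of $\sigma_\delta$ vanish, and in the plane
\[
 \operatorname{div}\big(r^{m^2-1}\nabla(re^{im\vartheta})\big)=\big(r^{-1}(r^{m^2})'-m^2r^{m^2-2}\big)e^{im\vartheta}=0 .
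\]
So $\sigma_\delta$ is divergence-free, and (c) holds with $\mu_\delta=(4r)^{m^2-1}$.

\emph{Case (i).} We first work in the plane, with coordinates $(s,y)$ and target $\mathbb C^2=\R^4$. Choose a smooth $h\colon[-1,1]\to[0,\infty)$ that vanishes near $\pm1$ and satisfies $\int_{-1}^1e^{-ih}=0$. For example, let $h$ rise from $0$ to $\pi$ on $[-1,-\frac12]$, being constant near both ends. Then put $h(s+\frac12)=h(s)+\pi$ for $s$ in this interval, and extend evenly.

For $s,t\in[-1,1]$ define
\[
 G_1=e^{-h},\qquad P_1(s)=ie^{(1+i)h(s)}\int_{-1}^se^{-ih},\qquad
 X(s,t)=(1-i)P_1(s)G_1'(t)-iP_1'(s)G_1(t).
\]
Then $P_1(\pm1)=0$. From $P_1'=(1+i)h'P_1+ie^h$ we find $X(s,s)=1$. Put $d(s)=1-s^2$ and $b(s)=-2\re\partial_tX(s,s)$. Near $\pm1$ we have $b=0$, $P_1'=i$ and $|P_1|\le d$. We claim that, for some $C_5$,
\begin{gather}
 |b|\le C_5d,\qquad |P_1|+|P_1'|\le1+C_5d,\label{eq:bP}\\
 |X(s,t)|+b(s)\sin\frac{t-s}2\le1+C_5\,d(s)(t-s)^2 .\label{eq:peak}
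\end{gather}
The bounds \eqref{eq:bP} are immediate. For $s$ near $\pm1$, we have $|X(s,t)|\le1+\sqrt2\,d(s)|G_1'(t)|$, and $G_1'(t)=0$ for $t$ within a fixed distance of $s$. This gives \eqref{eq:peak} for such $s$. For the other $s$, $d(s)$ is bounded below. The left side of \eqref{eq:peak} is at most $\frac12(1+|X|^2)+b(s)\sin\frac{t-s}2$, a smooth function with value $1$ and vanishing $t$-derivative at $t=s$. So \eqref{eq:peak} follows from Taylor's formula.

Let $A=10C_5$, and put
\[
 G_2(t)=-2ie^{it/2},\qquad P_2(s)=(Ad(s)-ib(s))e^{-is/2}.
\]
Extend $G_1,G_2$ continuously to $\R$ so that they are affine on $[1,5]$ and $[-5,-1]$ and vanish for $|t|\ge5$. Extend $P_1,P_2$ by zero. The formula for $X$ now makes sense for a.e.\ $t\in\R$. Define
\[
 g(s,y)=\big(G_1(s)e^{iy},\,G_2(s)\big),\qquad \Psi(s,y)=\big(e^{(1-i)y}P_1(s),\,e^yP_2(s)\big).
\]
For a matrix $z$ with columns $z_s,z_y\in\mathbb C^2$, define $\sigma$ by
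\[
 \sigma:z=\re\big(\partial_y\Psi\cdot z_s-\partial_s\Psi\cdot z_y\big),
\]
where the dot product is complex bilinear. As $\Psi$ is locally Lipschitz, $\sigma$ is divergence-free. It vanishes for $|s|>1$, and $|\sigma|\le Ce^y$. For $|s|<1$,
\[
 \sigma(s,y):\nabla g(t,\tilde y)=e^y\re\big(e^{i(\tilde y-y)}X(s,t)+P_2(s)G_2'(t)\big).
\]
In particular $\mu:=\sigma:\nabla g=e^y(1+Ad(s))$. We claim that
\begin{equation}\label{eq:cal}
 |\sigma(s,y):\nabla g(t,\tilde y)|\le\mu(s,y)\qquad\text{for }|s|<1\text{ and a.e.\ }(t,\tilde y).
\end{equation}
If $|t|<1$, then $|t-s|\le2$, and by \eqref{eq:bP}
\[
 \re(P_2(s)G_2'(t))=Ad(s)\cos\frac{t-s}2+b(s)\sin\frac{t-s}2\ge0 .
\]
So \eqref{eq:cal} follows from \eqref{eq:peak} and $1-\cos\frac{t-s}2\ge\frac1{10}(t-s)^2$. If $|t|>1$, then $|G_1|\le1$, $|G_1'|\le\frac14$ and $|G_2'|\le\frac12$. Hence
\[
 |X|+|P_2G_2'|\le1+C_5d+\tfrac12(A+C_5)d\le1+Ad,
\]
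and \eqref{eq:cal} holds again.

If $n\ge3$, write $x'=(s,\hat x)$ and $x''=y$. Multiply $g$ by a cut-off in $\hat x$ with values in $[0,1]$, equal to $1$ on $[-1,1]^{n-2}$ and supported in $[-5,5]^{n-2}$. Multiply $\sigma$ by the indicator of $(-1,1)^{n-2}$ and give it zero $\hat x$-columns. It remains divergence-free, and \eqref{eq:cal} persists.

Finally, with $L=\|\nabla g\|_{L^\infty}$ and $T=(-1,1)^{n-1}\times\R$, put
\[
 \|z\|=\max\Big\{\frac{|z|}L,\ \sup_{x\in T}\frac{|\sigma(x):z|}{\mu(x)}\Big\}.
\]
This is a norm, and $\|\nabla g\|\le1$ a.e.\ by \eqref{eq:cal}. The maps $g_\delta(x)=\delta g(x/\delta)$ and $\sigma_\delta(x)=\sigma(x/\delta)$ have the required properties.
\end{proof}

\subsection{The integrand and its minimiser}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
In both cases $\gamma>\omega p/q$. Fix $\gamma'$ strictly between these numbers, and let $\Omega=(0,1)^q\times D$.

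Fix a dense sequence in $(0,1)^q$. We choose cubes $\mathcal Q_j=c_j+[-5\delta_j,5\delta_j]^q$ inductively, where $c_j$ is the first term of the sequence outside the earlier cubes and $1/\delta_j\in\mathbb N$. Put
\[
 \lambda_j=(2^{-j}\delta_j^{-q})^{1/p},\qquad S_j=\exp(\lambda_j^{\gamma'}),\qquad\lambda_0=0 .
\]
We take $\delta_j$ so small that $\mathcal Q_j$ lies in $(0,1)^q$, avoids the earlier cubes and has measure at most $2^{-j}\eta$, and also so that
\begin{equation}\label{eq:choice}
 \lambda_j\ge\lambda_{j-1}+1,\qquad \lambda_j^{p-1}\ge\sum_{i<j}S_i,\qquad S_j\ge j\,\delta_j^{-q}\exp(C_4\delta_j^{-\omega}).
\end{equation}
The last requirement can be met because $q\gamma'/p>\omega$.

Let $\psi_j$ be the convolution of $(\|\cdot\|-\lambda_j)_+$ with a non-negative radial mollifier. Choose its radius so small that $\psi_j(z)=0$ for $\|z\|\le\lambda_j-1$ and
\[
 0\le\psi_j(z)-(\|z\|-\lambda_j)_+\le2^{-j}/S_j\qquad\text{for all }z .
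\]
Define
\[
 F(z)=\langle z\rangle^p+\sum_jS_j\psi_j(z),\qquad \varphi(t)=t^p+\sum_jS_j(t-\lambda_j)_+ .
\]
The sums are locally finite. So $F$ is smooth, its Hessian is at least that of $\langle\cdot\rangle^p$, and it is radial in case (ii). Moreover $F\sim1+\varphi(\|\cdot\|)$, which gives \eqref{eq:orlicz} for $E=F$. Since
\[
 t^p\le\varphi(t)\le t^p+t^2\exp(t^{\gamma'}),
\]
the stated growth bounds hold, as does \eqref{eq:simple} with $\beta=\gamma/p$. Thus Hypotheses \ref{hyp} are satisfied.

Let $g(x)=\sum_j\lambda_jg_{\delta_j}(x'-c_j,x'')$. The terms have disjoint supports. By \eqref{eq:choice} we have $F(z)\le C\lambda_j^p$ for $\|z\|\le\lambda_j$. Hence $g\in W^{1,p}(\Omega,\R^N)$ and
\[
 \mathcal F(g)\le C+C\sum_j\lambda_j^p\delta_j^q<\infty .
\]
By the direct method, $\mathcal F$ has a minimiser $u$ in $g+W^{1,p}_0(\Omega,\R^N)$. It is also a minimiser in the sense of the introduction.

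Let $T_j,\sigma_j,\mu_j$ be the translates of $T_{\delta_j},\sigma_{\delta_j},\mu_{\delta_j}$ by $(c_j,0)$. Since $\sigma_j$ is bounded and divergence-free,
\[
 \lambda_j\int_{T_j}\mu_j=\int_\Omega\sigma_j:\nabla g=\int_\Omega\sigma_j:\nabla u\le\int_{T_j}\mu_j\|\nabla u\| .
\]
Therefore $\int_{T_j}\mu_j(\lambda_j-\|\nabla u\|)_+\le\int_{T_j}\mu_j(\|\nabla u\|-\lambda_j)_+$. We also have $S_j\int_\Omega(\|\nabla u\|-\lambda_j)_+\le\mathcal F(u)$. The bounds on $\mu_j$ and \eqref{eq:choice} now give
\begin{equation}\label{eq:forced}
 \int_{T_j}(\lambda_j-\|\nabla u\|)_+\dx\le\frac{\exp(C_4\delta_j^{-\omega})}{S_j}\,\mathcal F(u)\le\frac{\delta_j^q}j\,\mathcal F(u).
\end{equation}

Let $x\in\Omega$ with $x'\notin\bigcup_j\mathcal Q_j$. Such points form a set of measure at least $(1-\eta)|\Omega|$. The cubes are closed, their union is dense and their diameters tend to zero, so every neighbourhood of $x'$ contains infinitely many of them. Suppose that $\nabla u$ were bounded on a neighbourhood $U'\times U''$ of $x$. Then for infinitely many $j$ the left side of \eqref{eq:forced} would be at least $(2\delta_j)^q|U''|$, which is impossible.
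\end{proof}

\section{Extension to anisotropic growth}\label{sec:aniso}

When $E$ is sufficiently coercive, the comparison \eqref{eq:orlicz} with a radial function is not needed.

\begin{thm}\label{thm:aniso}
Let $p>n-1$ if $k=1$, and $p>n$ if $k\ge2$. Theorems \ref{thm:eps} and \ref{thm:partial} remain true if (H3) is replaced by
\[
 \Lambda^{-1}|z|^p\le E(z)\le\Lambda\exp(|z|^\gamma)\quad\text{for all }z,\qquad\text{where }0<\gamma<\frac p{n-1}.
\]
\end{thm}

Taking $E=F$, this covers convex integrands with $F''>0$ and $(p,q)$-growth for every $q$. For comparison, the partial regularity theorem of \textsc{Sch\"affner} \cite{Schaeffner} assumes controlled growth with $q/p<1+\frac2{n-1}$, though it does not require $p>n-1$. For $k=1$, the range $p>n-1$ comes from letting the cut-offs vary only on good spheres, an idea we take from \cite{BS,KRS}.

\begin{proof}
The proof of \eqref{eq:H} used (H3) only through $E(z)\ge c(1+|z|)$, which still holds. Apart from this, (H3) entered only in Proposition \ref{prop:glue}, so it suffices to reprove that result. Let $\varphi(t)=t^p$ and $\beta=\gamma/p$. Then $\phi$ is doubling, and \eqref{eq:H} gives
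\begin{equation}\label{eq:aniso}
 c\,\phi(|z|)\le H(z)\le C\exp(C|z|^\gamma)\,\phi(|z|).
\end{equation}
Carry out Steps 1 and 2 of the proof of Proposition \ref{prop:glue} with $\kappa=\frac12$. We claim that it can be arranged that
\begin{equation}\label{eq:bounded}
 |y|+|Y|\le C(j+1)^{\tau/p}\qquad\text{on }S_j .
\end{equation}
Since $f^p\le C(1+e)$, the bound for $y$ follows from \eqref{eq:avg} and \eqref{eq:yY}. Likewise, for $i=j,j+1$ and $0<s<1$,
\[
 \fint_{B_{s\delta_i}(x)}f\le Cs^{-n/p}(j+1)^{\tau/p}.
\]
If $p>n$, this is integrable in $s$ and gives the bound for $Y$.

Suppose instead that $k=1$ and $p>n-1$. Apply the weak type estimate to the restriction of $m$ to $I_j$. By \eqref{eq:Ij}, there is a compact set $\Gamma_j\subset[s_j,s_{j+1}]$ with $|\Gamma_j|\ge\ell_j/2$ such that
\[
 m(I_j\cap(s'-t,s'+t))\le Ct\,\mathfrak m/\ell\qquad\text{for all }s'\in\Gamma_j,\ t>0 .
\]
Replace $\chi_j(x)$ by $|\Gamma_j\cap(d(x),\infty)|/|\Gamma_j|$. This function has Lipschitz constant at most $2/\ell_j$, which is all that Step 2 needs when $k=1$. Now $Y(x)=0$ unless $d(x)\in\Gamma_j$. For such $x$,
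\[
 \fint_{B_{s\delta_i}(x)}e\le C(s\ell_j)^{1-n}\frac{\mathfrak m}\ell\le Cs^{1-n}(j+1)^\tau .
\]
As $s^{(1-n)/p}$ is integrable on $(0,1)$, \eqref{eq:bounded} follows again.

By \eqref{eq:split}, convexity, \eqref{eq:aniso} and \eqref{eq:bounded}, on $S_j$ we have
\[
 H(\nabla^kW)\le e+C2^{-j}\exp\big(C(j+1)^{\tau\beta}\big)\,\phi(|y|+|Y|).
\]
Jensen's inequality and \eqref{eq:yY} give $\int_{S_j}\phi(|y|+|Y|)\le C\mathfrak m$, and the coefficients are summable because $\tau\beta<1$. On $\{-\ell<d<s_0\}$ the map $\nabla^kW=\nabla^kw_0$ is bounded by a constant, so there $H(\nabla^kW(x))\le C\fint_{B_{\ell_0}(x)}e$ as before. This proves Proposition \ref{prop:glue} in the present setting, and with it the theorem.
\end{proof}

\end{document}
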